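\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
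\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic completeness and the Aharonov--Bohm effect for crystals with a dislocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop the scattering theory of tight-binding Hamiltonians on a crystal containing a dislocation. The Burgers vector $b$ and the band structure are arbitrary, and the elastic field of the dislocation, which decays only like $1/r$, is retained. In dimension two we prove that there is no singular continuous spectrum and that modified wave operators exist and are complete. Completeness for straight screw, edge and mixed dislocation lines in dimension three follows. We also compute the scattering operator at large impact parameter. It contains the Aharonov--Bohm phase $b\cdot k$ predicted by Kawamura, together with an explicit elastic phase.
\end{abstract}

\section{Introduction}

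This paper is devoted to the scattering of Bloch waves by a crystal dislocation. We show that every state which is not bound to the dislocation evolves at large times as a superposition of Bloch waves of the perfect crystal, up to an explicit logarithmic phase. We then determine how these waves are scattered when they pass far from the core. The strategy is to construct momentum and position observables on the dislocated lattice, to derive a Mourre estimate from the geometry of the Bloch variety, and to use it to locate the evolving states in phase space.

The problem is an old one in solid state physics. Kawamura \cite{Kaw} observed that a screw dislocation scatters electrons even in the absence of any potential. It acts on a wave of quasi-momentum $k$ like the solenoid of Aharonov and Bohm \cite{AB}, with flux $b\cdot k$. The effect has been studied in continuum models for electrons, phonons and spin waves, see for example \cite{BST,Ser,LCNTV}. For an actual magnetic flux in the continuum there is a complete mathematical theory \cite{Rui,RY,Yaf}. For dislocated lattices, Kubota \cite{Kub} proved an index theorem for the modes bound to a screw dislocation. To our knowledge, neither asymptotic completeness nor the absence of singular continuous spectrum has been established for general dislocated lattices.

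The existing scattering theory on periodic graphs concerns other perturbations. It covers potentials on $\Z^d$ \cite{BS}, finite modifications of a lattice \cite{AIM}, and short-range changes of the weights of an arbitrary topological crystal \cite{PR}. Modified wave operators for long-range potentials are constructed in \cite{Nak,Tad}. A dislocation escapes these results for two reasons. The first is topological: removing a finite set does not make the lattice isomorphic to the exterior part of a perfect crystal. The second is that the strain changes the hopping amplitudes by terms of order $1/r$. This is a long-range, matrix-valued perturbation, and it couples the bands wherever they cross. We make no assumption on band crossings.

Several of our tools come from earlier work. The use of real algebraic or analytic geometry to control thresholds and to obtain a Mourre estimate is due to G\'erard and Nier \cite{GN,NG}, and was carried out for periodic graphs in \cite{PR}. Periodic operators are lifted to a screw-dislocated lattice in \cite{Kub}. The scheme that deduces completeness from the asymptotic evolution of observables is that of Enss \cite{Enss}, see also \cite{MS,TE}. We implement it with matrix-valued semiclassical measures \cite{GMMP} and with monotonicity estimates of the kind presented in \cite{DG}. Band crossings are handled by a Gronwall argument for these measures, combined with the uncertainty principle.

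The model and the results are presented in Section \ref{sec_main}. Section \ref{sec_bands} contains the facts needed about the perfect crystal. In Section \ref{sec_calc} we set up a symbolic calculus on the dislocated lattice and study the eigenvalues. The wave operators are constructed in Section \ref{sec_packets}. Section \ref{sec_prop} describes the phase space distribution of the continuous states, and the proofs are concluded in Section \ref{sec_proofs}.

\section{Framework and main results}\label{sec_main}

Let $\HH=\ell^2(\Z^2;\C^n)$, where $n$ is the number of orbitals per cell. We write $X$ for the position operator, $(T_yu)(x)=u(x-y)$ for the translations, and $B(x,x')\in M_n(\C)$ for the kernel of an operator $B$. The Fourier transform is $\hat u(k)=\sum_xe^{-ik\cdot x}u(x)$, with $k\in\T^2=\R^2/2\pi\Z^2$, and $a(D)$ denotes the Fourier multiplier by $a(k)$. The perfect crystal is described by
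\[
H_0=h(D),\qquad h(k)=\sum_y h_ye^{-ik\cdot y},
\]
where $h$ is any trigonometric polynomial with values in the Hermitian matrices.

After a change of lattice basis, the Burgers vector has the form $b=(\beta,0)$ with $\beta\in\Z$. We also fix $\alpha\in\R$, which will represent the screw component, and set
\[
U=e^{-i\alpha}T_b,\qquad P=\one(X_2\geq1),\qquad G_-=1,\qquad G_+=PU+1-P.
\]
The unitary operator $G_+$ slides the upper half-plane by $b$. Introduce the half-lines $\ell_-=[0,\infty)\times\{0\}$ and $\ell_+=(-\infty,0]\times\{0\}$, and let $d_\sigma(x)$ be the distance from $x$ to $\ell_\sigma$ for $\sigma=\pm$.

\begin{Assumption}\label{ass}
The operator $H$ is bounded, self-adjoint and of finite range. There exist $\eps\in(0,1)$, $R_0>0$ and functions $w_y\in C^\infty(\R^2\setminus\{0\};M_n(\C))$, only finitely many of them nonzero, such that
\begin{equation}\label{eq_hom}
w_y^*=w_{-y},\qquad w_y(sq)=s^{-1}w_y(q)\quad\text{for all } s\in\R\setminus\{0\},
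\end{equation}
and such that, for both signs $\sigma$ and all $y\in\Z^2$,
\begin{equation}\label{eq_ass}
(G_\sigma^*HG_\sigma)(x,x-y)=h_y+w_y(x)+O(|x|^{-1-\eps})\qquad\text{if } d_\sigma(x)\geq R_0.
\end{equation}
\end{Assumption}

This is Volterra's construction. Away from $\ell_-$ the operator $H$ is that of a slightly strained crystal. Across $\ell_-$ the two half-planes are glued with the shift $b$, and the relabelling $G_+$ moves this seam to $\ell_+$. We refer to $G_\pm$ as the two charts. The core of the dislocation is arbitrary.

Condition \eqref{eq_hom} is the homogeneity of the displacement gradient of a dislocation in anisotropic linear elasticity. For the atomistic equilibria studied in \cite{EOS}, the correction to this gradient is $O(|x|^{-2}\log|x|)$. Hopping amplitudes that depend smoothly on the relative positions of the atoms then have the form \eqref{eq_ass}. We set $w_y(0)=0$ and introduce the Hermitian matrix
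\[
W(q,k)=\sum_yw_y(q)e^{-ik\cdot y}.
\]

\begin{Definition}
An open disc $O\subset\T^2$ is \emph{analytic} if $h=\sum_j\lambda_j\pi_j$ on $O$. Here the $\lambda_j$ are real analytic functions, no two of them identical, and the $\pi_j$ are real analytic, nonzero, mutually orthogonal projections with sum $1$. The pairs $(\lambda_j,\pi_j)$ are the \emph{bands}, and $v_j=\nabla\lambda_j$ are their velocities. The disc is \emph{regular} if, in addition, the $\lambda_j$ never coincide on $O$ and each $\partial_i\lambda_j$ vanishes either identically or nowhere.
\end{Definition}

Regular discs cover almost all of $\T^2$, by Lemma \ref{lem_bands}. The absolutely continuous subspace $\HH_0$ of $H_0$ is the range of $\sum_{v_j\neq0}\pi_j(D)$, and its complement consists of the flat bands. We define almost everywhere
\[
\Gamma(k)=\sum_{v_j\neq0}\pi_jW(v_j,k)\pi_j,\qquad Q_\pm(k)=\sum_{\pm v_j\in\ell_-\setminus\{0\}}\pi_j,
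\]
and set
\[
\UU(t)=\exp\big(-itH_0-i\log|t|\,\Gamma(D)\big),\qquad J_\pm=1-Q_\pm(D)+G_+Q_\pm(D).
\]
Thus $\UU(t)$ is the free evolution with a Dollard correction \cite{Dol}. The operators $J_\pm$ change chart for waves travelling exactly along the seam. They are equal to $1$ unless some band depends on $k_1$ only.

\begin{Theorem}\label{thm_main}
Under Assumption \ref{ass} the following statements hold.
\begin{enumerate}
\item There is a finite set $\tau\subset\R$, depending only on $h$, such that the eigenvalues of $H$ outside $\tau$ have finite multiplicity and can accumulate only at $\tau$.
\item The operator $H$ has no singular continuous spectrum.
\item The wave operators
\[
\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}J_\pm\,\UU(t)
\]
exist on $\HH_0$, are isometric and satisfy $H\Omega_\pm=\Omega_\pm H_0$. They are asymptotically complete: $\Ran\Omega_\pm=\HH_{\rm pp}(H)^\perp$.
\end{enumerate}
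\end{Theorem}

The scattering operator $S=\Omega_+^*\Omega_-$ is therefore unitary on $\HH_0$. To describe it far from the core, consider a band $(\lambda,\pi)$ on a regular disc whose velocity $v=(v^1,v^2)$ satisfies $v^2\neq0$. Let $\HH_1\subset\HH_0$ be the closed span of all such bands. With $e_1=(1,0)$, let $M(s,s')$ be the unitary propagator on $\pi(k)\C^n$ of the equation $i\partial_sM=\pi W(e_1+sv,k)\pi M$. We define
\[
\Sigma=\lim_{s\to\infty}s^{i\Gamma}M(s,-s)s^{-i\Gamma},\qquad
S_+=e^{-i\sgn(v^2)(\alpha+b\cdot k)}\,\Sigma,\qquad S_-=\Sigma^{-1}.
\]
If the band is simple, that is, if $\pi$ has rank one, then
\begin{equation}\label{eq_Theta}
\Sigma=e^{-i\Theta},\qquad \Theta(k)=\lim_{L\to\infty}\int_{-L}^L\Tr\big(\pi W(e_1+sv,k)\big)\,ds .
\end{equation}

\begin{Theorem}\label{thm_AB}
For $\rho\in\Z\setminus\{0\}$ let $Z_\rho=T_{\rho e_1}|\rho|^{i\Gamma(D)}$. For every $f\in\HH_1$,
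\[
\lim_{\rho\to\pm\infty}Z_\rho^*SZ_\rho f=S_\pm(D)f .
\]
\end{Theorem}

For a simple band, waves passing on the two sides of the dislocation thus acquire the relative phase
\begin{equation}\label{eq_phase}
\sgn(v^2)(\alpha+b\cdot k)+2\Theta(k).
\end{equation}
The first term is Kawamura's phase and the second is due to the strain. For instance, the deformation potential $W=w_*q_2/|q|^2$ of an isotropic edge dislocation gives $\Theta=-\pi w_*\sgn(v^2)v^1/|v|^2$, where $\pi$ now denotes the number.

Since $S$ commutes with $H_0$, it decomposes into scattering matrices $S(E)$. These act on square integrable sections of $\ker(h(k)-E)$ over the Fermi curve at energy $E$. Let $\mathbb F_E$ be the part of this curve that lies in regular discs and on which $v^2\neq0$. On $\mathbb F_E$, the symbols $S_\pm(k)$ refer to the band with $\lambda(k)=E$.

\begin{Corollary}\label{cor_cross}
For almost every $E$, the essential spectrum of $S(E)$ contains the eigenvalues of $S_\pm(k)$ for all $k\in\mathbb F_E$. Moreover, for every bounded multiplication operator $m$ and every compact operator $K$,
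\begin{equation}\label{eq_ess}
\|S(E)-m-K\|\geq\tfrac12\sup_{k\in\mathbb F_E}\|S_+(k)-S_-(k)\| .
\end{equation}
The right-hand side is positive in each of the following cases:
\begin{enumerate}
\item[(i)] whenever $\mathbb F_E\neq\emptyset$, if $W=0$ and $U\neq1$;
\item[(ii)] for any $W$ and almost every $E\in\lambda(O)$, if $\beta\neq0$ and $\lambda$ is a simple band on a regular disc $O$ with $v^2\neq0$ and $\partial_2(v^1/v^2)\not\equiv0$.
\end{enumerate}
\end{Corollary}

In these cases no subtraction of a forward part $m$ makes $S(E)$ Hilbert--Schmidt, so the total cross section is infinite. Case (ii) applies, for example, to the square lattice. It shows that the elastic field cannot cancel the topological phase.

We finally consider a straight dislocation line along $e_3$ in $\Z^3$, with Burgers vector $b=(\beta,0,b_3)$. Any line in a lattice direction and any Burgers vector can be brought to this form. Let $H$ act on $\ell^2(\Z^3;\C^n)$ and commute with $T_{e_3}$. We suppose that Assumption \ref{ass} holds with $U=T_b$ and $y\in\Z^3$, where $w_y$, $d_\sigma$ and the decay refer to $x_\perp=(x_1,x_2)$. The fibres $H(k_3)$ then satisfy Assumption \ref{ass} with $\alpha=b_3k_3$. We define $\HH_0$, $J_\pm$ and $\UU(t)$ fibrewise.

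\begin{Corollary}\label{cor_3d}
In this setting the wave operators $\Omega_\pm$ exist on $\HH_0$, are isometric and have the same range. The orthogonal complement of this range is $\int^\oplus\HH_{\rm pp}(H(k_3))\,dk_3$. Every $\psi$ in this complement is guided by the line:
\[
\lim_{R\to\infty}\sup_{t\in\R}\|\one(|X_\perp|\geq R)e^{-itH}\psi\|=0 .
\]
\end{Corollary}

\begin{Remark}
Corollary \ref{cor_cross} gives only an inclusion for the essential spectrum of $S(E)$. In Corollary \ref{cor_3d} we make no claim about the spectral type of $H$ on the guided subspace.
\end{Remark}

\section{The periodic operator}\label{sec_bands}

This section provides a Mourre estimate at the level of the matrices $h(k)$ and a local description of the bands. We call $E$ a \emph{threshold} if there exist $k\in\T^2$ and a matrix $\varrho\geq0$ such that
\begin{equation}\label{eq_thr}
\Tr\varrho=1,\qquad (h(k)-E)\varrho=0,\qquad \Tr\big(\varrho\nabla h(k)\big)=0.
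\end{equation}
The set of thresholds is denoted by $\tau$. On an analytic disc one has $\pi_j(\nabla h)\pi_j=v_j\pi_j$, so $\tau$ contains the energies of the flat bands. The next lemma is a finite-dimensional form of the construction in \cite{GN,PR}.

\begin{Lemma}\label{lem_thr}
The set $\tau$ is finite. For each $E\notin\tau$ there exist $F\in C^\infty(\T^2;\R^2)$ and $\gamma,C_0>0$ such that
\begin{equation}\label{eq_Mourre}
F(k)\cdot\nabla h(k)+C_0(h(k)-E)^2\geq5\gamma\qquad\text{for all }k\in\T^2.
\end{equation}
\end{Lemma}

\begin{proof}
In the variables $\cos k_i$ and $\sin k_i$, the conditions on $(k,E,\varrho)$ are semi-algebraic. Hence $\tau$ is a finite union of points and intervals. If it contained an interval, semi-algebraic selection \cite{BCR} would give a $C^1$ solution $E\mapsto(k(E),\varrho(E))$ of \eqref{eq_thr} on a subinterval. Differentiating the second equation yields
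\[
(k'\cdot\nabla h-1)\varrho+(h-E)\varrho'=0.
\]
Multiply on the left by the orthogonal projection onto $\ker(h-E)$ and take the trace. The result is $1=k'\cdot\Tr(\varrho\nabla h)=0$, which is absurd.

Now fix $E\notin\tau$ and $k_0\in\T^2$. As $\varrho\geq0$ ranges over the matrices satisfying the first two conditions in \eqref{eq_thr}, the vectors $\Tr(\varrho\nabla h(k_0))$ form a compact convex set that does not contain $0$. So there is $F_0\in\R^2$ such that $F_0\cdot\nabla h(k_0)$ is positive definite on $\ker(h(k_0)-E)$. For large $C_0$, the matrix $F_0\cdot\nabla h+C_0(h-E)^2$ is then positive definite at $k_0$, and hence near $k_0$. A finite partition of unity gives \eqref{eq_Mourre}.
\end{proof}

The following statement rests on Rellich's classical argument. Sharper results can be found in \cite{KP}.

\begin{Lemma}\label{lem_bands}
The set $\mathcal Z$ of points that lie in no analytic disc is closed and countable. In an analytic disc, the points that lie in no regular disc are contained in countably many analytic arcs.
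\end{Lemma}

\begin{proof}
At a zero of an analytic function $f\not\equiv0$, some derivative of $f$, possibly $f$ itself, vanishes and has nonzero gradient. The zero set of $f$ is therefore covered by countably many analytic arcs. Applied to the functions $\lambda_j-\lambda_l$ and to those $\partial_i\lambda_j$ that do not vanish identically, this proves the second assertion.

Let $m$ be the maximal number of distinct eigenvalues of $h(k)$. The Gram determinant of $1,h,\dots,h^{m-1}$ is analytic and not identically zero. Where it does not vanish, the Riesz projections provide an analytic disc. It remains to show that an analytic Hermitian matrix function, defined near an analytic arc $\{\kappa=0\}$ with $\nabla\kappa\neq0$, is analytically diagonalizable near all but countably many points of the arc.

We argue by induction on the size of the matrix. Its traceless part either vanishes identically, or equals $\kappa^ph'$ with $p\geq0$ and with $h'$ analytic and not identically zero on the arc. Outside a discrete subset of the arc, $h'$ has at least two distinct eigenvalues. There its Riesz projections split it locally into smaller analytic Hermitian blocks, to which the induction hypothesis applies. Countably many such neighbourhoods suffice.
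\end{proof}

\section{Observables on the dislocated lattice}\label{sec_calc}

Ordinary translations and the operator $X$ are discontinuous across the seam. In this section we replace them by observables that behave well in both charts.

\subsection{Momentum and position}

Let $\K^s$ be the class of operators whose kernels are $O(\la x\ra^s\la x-x'\ra^{-N})$ for every $N$, and let $\K^{-\infty}=\bigcap_s\K^s$. These classes are stable under taking adjoints, and $\K^s\K^{s'}\subset\K^{s+s'}$. The elements of $\K^s$ are bounded for $s=0$ and compact for $s<0$. For $a\in C^\infty(\T^2;M_n(\C))$ we set
\[
\wt a=\one(X_1\leq0)\,a(D)+\one(X_1>0)\,G_+a(D)G_+^*\in\K^0,
\]
and we write $\wt T_y$ when $a=e^{-ik\cdot y}$.

The kernel of $G_+a(D)G_+^*-a(D)$ vanishes unless exactly one of $x,x'$ lies in $\{x_2\geq1\}$, and in that case $|x_2|\leq|x-x'|$. Therefore, for all $N$,
\begin{equation}\label{eq_chart}
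\big(G_\sigma^*\wt aG_\sigma-a(D)\big)(x,x')=O\big(\la d_\sigma(x)\ra^{-N}\la x-x'\ra^{-N}\big).
\end{equation}
A kernel estimate can be checked in the chart $\sigma$ on the rows with $\sigma x_1\geq-|\beta|$, because these two half-planes account for all rows. On them $d_\sigma(x)\geq|x|-|\beta|$. Thus \eqref{eq_chart} shows that $a\mapsto\wt a$ is a $*$-homomorphism modulo $\K^{-\infty}$. In the same way, \eqref{eq_ass} gives
\begin{equation}\label{eq_H}
H=\wt h+\wt V+R,\qquad \wt V=\sum_yw_y(X)\wt T_y\in\K^{-1},\qquad R\in\K^{-1-\eps}.
\end{equation}

As position observable we use multiplication by
\[
Y(x)=x+\frac b{2\pi}\arg\big(x-(0,\tfrac12)\big),\qquad \arg\in(0,2\pi).
\]
The operator $G_\sigma^*YG_\sigma$ is multiplication by a function $Y_\sigma$, with $Y_-=Y$ and $Y_+(x)=Y(x+b\one_{x_2\geq1})$. Up to $O(\la x\ra^{-1})$, the function $Y_+$ is given by the same formula as $Y$, with the branch $\arg\in(\pi,3\pi)$. Consequently $Y_\sigma(x)-x$ is bounded, and
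\begin{equation}\label{eq_Y}
Y_\sigma(x)-Y_\sigma(x')=x-x'+O\big(\la x-x'\ra/\la x\ra\big)\qquad\text{if }\sigma x_1\geq-|\beta|.
\end{equation}

Let $\mathcal A$ be the $*$-algebra of norm continuous families $(B_t)_{t\geq1}$ that satisfy the bounds of $\K^0$ uniformly in $t$. We call such a family \emph{negligible} if its kernel is $O\big((\la x\ra^{-\eps}+t^{-\eps})\la x-x'\ra^{-N}\big)$ for every $N$. Negligible families form a two-sided ideal, and they satisfy
\begin{equation}\label{eq_negl}
\|B_tu\|\leq C\|\la X\ra^{-\eps}u\|+Ct^{-\eps}\|u\|.
\end{equation}
Equality modulo this ideal is denoted by $\simeq$.

A \emph{symbol} is a finite sum $s(q,k)=\sum_i\phi_i(q)a_i(k)$ of products of smooth functions, where the $\phi_i$ are scalar and constant outside a compact set. We set
\[
\Op(s)=\sum_i\phi_i(Y/t)\,\wt a_i\in\mathcal A.
\]
Since $|Y(x)-Y(x')|\leq C\la x-x'\ra$, the map $\Op$ is a $*$-homomorphism modulo negligible families. By \eqref{eq_chart},
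\begin{equation}\label{eq_local}
G_\sigma\phi(X/t)a(D)G_\sigma^*\simeq\Op(\phi a)\qquad\text{for }\phi\in C_c^\infty(\R^2\setminus\ell_\sigma).
\end{equation}

\subsection{Commutators and eigenvalues}

We write $\mathbf DB=t\partial_tB+it[H,B]$ for the Heisenberg derivative in logarithmic time.

\begin{Lemma}\label{lem_comm}
(a) If $\phi(q)g(k)$ is a scalar symbol with $\phi(0)=0$, then
\[
\mathbf D\Op(\phi g)\simeq\Op\big(g\,(\nabla h-q)\cdot\nabla\phi\big).
\]
(b) Let $O$ be an analytic disc, let $g\in C_c^\infty(O)$ be real, and let $\phi\in C^\infty_c(\R^2\setminus\{0\})$. With $p=g\pi_j$,
\[
\mathbf D\big(\wt p\,\phi(Y/t)\,\wt p\big)\simeq\Op\big(g^2(v_j-q)\cdot\nabla\phi\;\pi_j+ig^2\phi\,[W,\pi_j]\big).
\]
\end{Lemma}

\begin{proof}
In both cases $t\partial_t$ produces the term containing $-q\cdot\nabla\phi$. Taylor's formula, together with \eqref{eq_chart} and \eqref{eq_Y}, gives
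\begin{equation}\label{eq_Taylor}
it[\wt a,\phi(Y/t)]\simeq\Op(\nabla a\cdot\nabla\phi).
\end{equation}
Moreover, for $B\in\K^{-1}$ the family $t[B,\phi(Y/t)]$ is bounded in $\K^{-1}$, and hence negligible.

For (a) it remains to consider $t\phi(Y/t)[H,\wt g]$. As $g$ is scalar, $[\wt h,\wt g]\in\K^{-\infty}$ and $[\wt V,\wt g]\in\K^{-2}$, so that $[H,\wt g]\in\K^{-1-\eps}$. Since $|t\phi(Y/t)|\leq C\la x\ra$, this term is negligible.

In (b) we have $\la x\ra\geq t/C$ on the support of $\phi(Y/t)$. The product of $t\phi(Y/t)$ with any element of $\K^{-1-\eps}$ is thus negligible, which disposes of $R$. Extend $\lambda_j$ smoothly from a neighbourhood of $\supp g$ to $\T^2$. Modulo $\K^{-\infty}$ we have $\wt h\wt p=\wt p\wt\lambda_j$ and $\wt p\wt h=\wt\lambda_j\wt p$. The contribution of $\wt h$ is therefore $\wt p\,it[\wt\lambda_j,\phi(Y/t)]\,\wt p$, and \eqref{eq_Taylor} applies. Finally $t\phi(Y/t)\wt V\simeq\Op(\phi W)$ by homogeneity, which gives the commutator with $W$.
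\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, part 1]
Suppose that $(u_m)$ is an orthonormal sequence of eigenvectors whose eigenvalues converge to $E\notin\tau$. Take $F$ from Lemma \ref{lem_thr}, and choose $\phi_i\in C_c^\infty(\R^2)$ equal to $q_i$ near $0$. Let $B_t=\sum_i\Op(\phi_iF_i)$. By Lemma \ref{lem_comm}(a),
\[
it[H,B_t]\simeq\sum_i\Op(F_i\nabla h\cdot\nabla\phi_i).
\]
The left-hand side has zero expectation in $u_m$. The right-hand side converges strongly to $\wt a$ as $t\to\infty$, where $a=F\cdot\nabla h$. From \eqref{eq_negl} we get
\[
|\la u_m,\wt au_m\ra|\leq C\|\la X\ra^{-\eps}u_m\|\to0.
\]
On the other hand, \eqref{eq_Mourre} gives $a+C_0(h-E)^2-4\gamma=a_1^2$ with $a_1$ smooth and Hermitian. By \eqref{eq_H}, the operator $\wt a+C_0(H-E)^2-4\gamma-\wt a_1^{\,*}\wt a_1$ is compact. Hence $\liminf\,\mathrm{Re}\la u_m,\wt au_m\ra\geq4\gamma$, a contradiction.
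\end{proof}

\section{Wave packets and wave operators}\label{sec_packets}

Here we construct approximate solutions, with errors controlled by the initial spread of the packet in position. Fix a regular disc $O$, a non-flat band $(\lambda,\pi)$ on $O$ with velocity $v$, and a compact set $K\subset O$. We extend $\lambda$ smoothly from a neighbourhood of $K$ to $\T^2$. Given $x_0\in\Z^2$, set
\[
z=z(t,k)=x_0+tv(k),\qquad r=r(t)=(|x_0|^2+t^2)^{1/2}.
\]
For a $\C^n$-valued function $c$ supported in $K$, let $[c]_t\in\HH$ be the vector with Fourier transform $e^{-it\lambda(k)-ik\cdot x_0}c(k)$. The norm of the Sobolev space $H^1(\T^2)$ is denoted by $\|\cdot\|_1$.

For $\phi\in C_c^\infty(\R^2)$ and $r\geq1$ we have
\begin{equation}\label{eq_loc}
\big\|\phi(X/r)[c]_t-[\phi(z/r)c]_t\big\|\leq C\|c\|_1/r .
\end{equation}
Indeed, $e^{i\xi\cdot X/r}$ replaces $k$ by $k-\xi/r$. This multiplies the exponential by $e^{i\xi\cdot z/r}(1+O(|\xi|^2/r))$ and changes $c$ by at most $|\xi|\|c\|_1/r$ in norm. Integration against $\hat\phi(\xi)$ gives \eqref{eq_loc}.

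\begin{Lemma}\label{lem_Cook}
Let $I$ be an interval on which $r\geq1$. Suppose that $z/r$ stays in a compact set $\mathcal Q\subset\R^2\setminus\ell_\sigma$ for $(t,k)\in I\times K$. Let $c(t)=\pi c(t)\in H^1$ be supported in $K$ and solve
\[
i\partial_tc=\pi W(z,k)\pi c .
\]
Then $\Psi(t)=e^{itH}G_\sigma[c(t)]_t$ satisfies, for $t_1<t_2$ in $I$,
\[
\|\Psi(t_2)-\Psi(t_1)\|\leq C\sum_{i=1}^2\frac{\|c(t_i)\|_1}{r(t_i)}+C\int_{t_1}^{t_2}\Big(\frac{\|c\|_1}{r^2}+\frac{\|c\|}{r^{1+\eps}}\Big)dt .
\]
The constant $C$ depends only on $H$, the band, $K$ and $\mathcal Q$.
\end{Lemma}

\begin{proof}
Write $W$ for $W(z,k)$. This matrix and its gradient in $k$ are $O(r^{-1})$, while $\partial_tW=O(r^{-2})$. As $O$ is regular, we may define
\[
c_1=-(h-\lambda)^{-1}(1-\pi)Wc.
\]
It satisfies $\|c_1\|\leq C\|c\|/r$ and $\|\partial_tc_1\|\leq C\|c\|/r^2$. The vector $u=[c+c_1]_t$ then obeys
\[
(i\partial_t-H_0)u=[Wc]_t+O(\|c\|r^{-2}).
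\]
Choose $\chi\in C_c^\infty(\R^2\setminus\ell_\sigma)$ equal to $1$ near $\mathcal Q$, and put $\chi_r=\chi(X/r)$. By \eqref{eq_loc} we have $\|\chi_ru-[c]_t\|\leq C\|c\|_1/r$. Next,
\[
(i\partial_t-G_\sigma^*HG_\sigma)\chi_ru=[i\partial_t-H_0,\chi_r]u+\chi_r(i\partial_t-H_0)u-(G_\sigma^*HG_\sigma-H_0)\chi_ru .
\]

Up to $O(r^{-2})$, the commutator is a finite sum of terms $r^{-1}\phi(X/r)T_y$ with bounded coefficients and with $\phi=0$ on $\mathcal Q$. Since $T_y[c]_t=[e^{-ik\cdot y}c]_t$, the first term is $O(\|c\|_1r^{-2})$ by \eqref{eq_loc}. The second term equals $[Wc]_t+O(\|c\|_1r^{-2})$, again by \eqref{eq_loc}. For the third term, \eqref{eq_ass} gives
\[
(G_\sigma^*HG_\sigma-H_0)\chi_r=r^{-1}\sum_y(\chi w_y)(X/r)T_y+O(r^{-1-\eps}).
\]
Applied to $u$, this equals $[Wc]_t+O(\|c\|_1r^{-2}+\|c\|r^{-1-\eps})$. The two terms $[Wc]_t$ cancel. The claim follows by integrating the derivative of $e^{itH}G_\sigma\chi_ru$.
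\end{proof}

By regularity of $O$, the set $v(O)$ is either contained in $\ell_-\setminus\{0\}$ or disjoint from $\ell_-$. We take $\sigma=+$ in the first case and $\sigma=-$ in the second, and call this the \emph{chart of the band}. Then $v(O)\cap\ell_\sigma=\emptyset$, and $J_+=G_\sigma$ on the vectors belonging to the band.

\begin{Proposition}\label{prop_exist}
The operators $\Omega_\pm$ exist, are isometric on $\HH_0$, and intertwine $H_0$ and $H$. Let $x_0=0$, let $\sigma$ be the chart of the band, and let $c=\pi c\in H^1$ be supported in $K$. For $t\geq1$, the vector $f$ with $\hat f=t^{i\Gamma}c$ satisfies
\begin{equation}\label{eq_Enss}
\big\|\Omega_+f-e^{itH}G_\sigma[c]_t\big\|\leq C\big(\|c\|_1/t+t^{-\eps}\|c\|\big),
\end{equation}
with $C$ independent of $t$ and $c$.
\end{Proposition}

\begin{proof}
For $s\geq t$ we have $\UU(s)f=[c(s)]_s$, where $c(s)=(s/t)^{-i\Gamma}c$. This function solves the equation of Lemma \ref{lem_Cook}, and
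\[
\|c(s)\|_1\leq C\big(1+\log(s/t)\big)\|c\|_1.
\]
The lemma shows that $\Omega_+f$ exists and satisfies \eqref{eq_Enss}. As the disc and the band vary, such vectors $f$ span a dense subspace of $\HH_0$. Hence $\Omega_+$ exists.

The operator $J_+$ is isometric on the range and on the kernel of $Q_+(D)$. Take two packets as above, one in each of these subspaces. Their velocities lie in disjoint compact sets, and $G_+$ moves supports by at most $|\beta|$. By \eqref{eq_loc} their images under $J_+\UU(s)$ are asymptotically orthogonal, so $\Omega_+$ is isometric. The intertwining relation holds because $(1+s'/s)^{-i\Gamma(D)}\to1$ strongly as $s\to\infty$, for each fixed $s'$.

Finally, replace $(H,h,W)$ by $(-H,-h,-W)$. This reverses the velocities, exchanges $Q_+$ and $Q_-$, and leaves $\Gamma$ unchanged by \eqref{eq_hom}. It therefore exchanges $\Omega_+$ and $\Omega_-$.
\end{proof}

\section{Phase space distribution of the continuous states}\label{sec_prop}

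Throughout this section we fix $E\notin\tau$ and $F,\gamma,C_0$ as in Lemma \ref{lem_thr}. We choose $\eta>0$ with $4C_0\eta^2\leq\gamma$, and set $\Delta=[E-\eta,E+\eta]$ and $\Delta'=[E-2\eta,E+2\eta]$. Then
\begin{equation}\label{eq_window}
F(k)\cdot\nabla h(k)\geq4\gamma\quad\text{as a form on }\Ran\one_{\Delta'}(h(k)).
\end{equation}
We also fix $\psi=\one_\Delta(H)\psi$ in $\HH_{\rm pp}(H)^\perp$ and write $\psi_t=e^{-itH}\psi$.

For a bounded continuous function $f$ on $[1,\infty)$, let $\mm(f)$ be the limit of
\[
\frac1{\log L}\int_1^Lf(t)\,\frac{dt}t
\]
along a fixed free ultrafilter on the integers $L\geq2$. This mean is positive and linear. It vanishes on functions whose Ces\`aro averages tend to $0$, and on bounded functions of the form $tf'(t)$ with $f$ bounded. For $B\in\mathcal A$ set $\omega(B)=\mm(\la\psi_t,B_t\psi_t\ra)$. By \eqref{eq_negl} and the RAGE theorem \cite{RS}, $\omega$ vanishes on negligible families. It also vanishes on the Heisenberg derivatives computed in Lemma \ref{lem_comm}.

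\subsection{The limit measure}

\begin{Lemma}\label{lem_measure}
There is a positive $M_n(\C)$-valued measure $\mu$, with compact support in $(\R^2\setminus\{0\})\times\T^2$, such that
\[
\omega(\Op(s))=\int\Tr(s\,d\mu)
\]
for every symbol $s$. It satisfies $d\mu=\one_\Delta(h)\,d\mu\,\one_\Delta(h)$.
\end{Lemma}

\begin{proof}
In the GNS representation of the positive functional $\omega$, a family $B$ acts with norm at most $\sup_t\|B_t\|$, and negligible families act as $0$. In this representation the $\wt T_y$ form a unitary representation of $\Z^2$. They commute with the $\phi(Y/t)$, and both commute with the constant matrices. The spectral theorem gives a measure $\mu$ on $(\R^2\cup\{\infty\})\times\T^2$ that represents $\omega$.

Since $H$ has finite range, there is $C$ such that $\|e^{|X|}e^{-itH}u\|\leq C_ue^{Ct}$ for all finitely supported $u$ and $t\geq0$. By density,
\begin{equation}\label{eq_max}
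\|\one(|X|\geq2Ct)\psi_t\|\to0,
\end{equation}
so $\mu$ is supported in a bounded region. For a polynomial $f$, \eqref{eq_H} gives $f(H)\simeq\wt{f(h)}$, whence $\int\Tr(f(h)d\mu)=\la\psi,f(H)\psi\ra$. This identity extends to continuous $f$ and proves the localization in $\Delta$.

By Lemma \ref{lem_comm}(a) and approximation in $C^1$,
\[
\int\Tr\big((\nabla h-q)\cdot\nabla_qs\;d\mu\big)=0
\]
for every smooth scalar function $s$ with $s(0,k)=0$. Take $s=\zeta(F(k)\cdot q)$, where $\zeta(0)=0$ and $\zeta'\geq0$ is positive on $[-\gamma,\gamma]$ and supported in $[-2\gamma,2\gamma]$. By \eqref{eq_window}, the integral is at least $2\gamma\int\zeta'(F\cdot q)\Tr d\mu$. Hence $\mu$ vanishes on $\{|F(k)\cdot q|\leq\gamma\}$, which is a neighbourhood of $\{q=0\}$.
\end{proof}

Let $\nu$ be the marginal of $\Tr\mu$ on $\T^2$. Its total mass is $\|\psi\|^2$.

\subsection{Concentration on the group velocities}

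Where two bands cross, the strain transfers mass between them at a rate of order $1/t$, which is not integrable. The next proposition shows that each band nevertheless travels with its own velocity.

\begin{Proposition}\label{prop_vel}
For every analytic disc $O$ and every band on $O$,
\[
\int_{\R^2\times O}|q-v_j(k)|^2\Tr(\pi_jd\mu)=0.
\]
\end{Proposition}

\begin{proof}
Disintegrate $d\mu=d\mu_k(q)\,d\nu(k)$. Apply Lemma \ref{lem_comm}(b) with arbitrary $g$ and a countable dense set of functions $\phi$. For $\nu$-almost every $k\in O$ and every $j$ we obtain
\begin{equation}\label{eq_transport}
\int(v_j-q)\cdot\nabla\phi\,\Tr(\pi_jd\mu_k)+\int\phi\,\Tr\big(i[W,\pi_j]d\mu_k\big)=0 .
\end{equation}
This holds for all smooth $\phi$, because $\mu_k$ has compact support away from $0$. For the same reason, $W$ is bounded on this support.

Fix such a $k$ and $i\in\{1,2\}$. Let $p_1,\dots,p_m$ be the distinct values of $\partial_i\lambda_j(k)$, and let $\Pi_a$ be the sum of the $\pi_j(k)$ with $\partial_i\lambda_j(k)=p_a$. Denote by $m_a$ and $\mathfrak r_a$ the images of $\Tr(\Pi_a\mu_k)$ and $\Tr(i[W,\Pi_a]\mu_k)$ under the map $q\mapsto p=q_i$. In the sense of distributions, \eqref{eq_transport} gives
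\[
f_a'=\mathfrak r_a,\qquad f_a:=(p_a-p)\,m_a .
\]
Thus $f_a$ is a compactly supported function of bounded variation. The measure $m_a$ is the sum of $|f_a(p)|\,|p-p_a|^{-1}dp$ and a possible atom at $p_a$.

Now $[W,\Pi_a]=\sum_{a'\neq a}(\Pi_{a'}W\Pi_a-\Pi_aW\Pi_{a'})$. The positivity of $\mu_k$ and the Cauchy--Schwarz inequality therefore imply, for every Borel set $B$,
\[
|\mathfrak r_a|(B)\leq C\sum_{a'\neq a}m_a(B)^{1/2}m_{a'}(B)^{1/2}.
\]
The singular parts of $m_a$ and $m_{a'}$ are located at different points, so $\mathfrak r_a$ is absolutely continuous. Hence $f_a$ is an absolutely continuous function, and almost everywhere
\[
|f_a'|\leq C\sum_{a'\neq a}\frac{|f_a|^{1/2}|f_{a'}|^{1/2}}{|p-p_a|^{1/2}|p-p_{a'}|^{1/2}} .
\]
Since $p_a\neq p_{a'}$, the weights on the right are locally integrable. The function $f=\sum_a|f_a|$ thus satisfies $|f'|\leq wf$ for some $w\in L^1_{\rm loc}(\R)$. It has compact support, so it vanishes by Gronwall's inequality. Therefore $m_a$ is concentrated at $p_a$. Applying this for $i=1,2$ proves the claim.
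\end{proof}

We shall use this result in the following form. For real functions $g\in C_c^\infty(O)$ and $\phi\in C_c^\infty(\R^2\setminus\ell_\sigma)$, set
\begin{equation}\label{eq_piece}
u_{j,t}=(g\pi_j)(D)\,\phi(X/t)\,G_\sigma^*\psi_t,\qquad c_{j,t}=e^{it\lambda_j}\hat u_{j,t}.
\end{equation}
Then $\|\nabla c_{j,t}\|/t=\|(X/t-v_j(D))u_{j,t}\|$. By \eqref{eq_local}, the mean of the square of this quantity is $\int g^2\phi^2|q-v_j|^2\Tr(\pi_jd\mu)=0$. Consequently
\begin{equation}\label{eq_small}
\mm\big(\|c_{j,t}\|_1/t\big)=0 .
\end{equation}

\subsection{Absence of concentration on curves}

It remains to exclude that the momentum converges to a band crossing. We show that a state at distance much larger than $1/t$ from a curve at time $t$ does not reach it later. By \eqref{eq_small} and the uncertainty principle, a state cannot stay closer than that.

We need an elementary commutator bound. If $\nabla\phi$ is the Fourier transform of a finite measure and $a$ is scalar, then
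\begin{equation}\label{eq_comm}
\|[\phi(X/t),a(D)]\|\leq C_\phi\|\nabla a\|_\infty/t .
\end{equation}
To see this, write $\phi(x/t)-\phi(x'/t)$ as the integral of $\nabla\phi$ over a segment. The commutator becomes a superposition of the operators
\[
t^{-1}e^{is\xi\cdot X/t}(i\nabla a)(D)e^{i(1-s)\xi\cdot X/t},\qquad 0\leq s\leq1,
\]
with respect to a finite measure. The bound applies in particular if $\nabla\phi\in H^2(\R^2)$. It also applies if $\phi$ is a function of one linear variable with derivative in $C_c^\infty(\R)$.

\begin{Proposition}\label{prop_curve}
If $\mathcal C$ is an analytic arc contained in an analytic disc $O$, then $\nu(\mathcal C)=0$.
\end{Proposition}

\begin{proof}
The statement is local near a point $k_0\in\mathcal C$. Put $F_0=F(k_0)$. After shrinking $O$, we may assume that $\mathcal C=\{\kappa=0\}$, where $\kappa$ is part of a coordinate system on $O$, and that
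\begin{equation}\label{eq_F0}
F_0\cdot\nabla h(k)\geq3\gamma\quad\text{on }\Ran\one_{\Delta'}(h(k)),\qquad k\in O.
\end{equation}
If $F_0=0$, these ranges are trivial and $\nu(O)=0$. Otherwise choose $\sigma$ such that $F_0\cdot x\leq0$ on $\ell_\sigma$, and write $G=G_\sigma$.

\emph{Step 1: monotonicity.} Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\gamma]$ and to $1$ on $[2\gamma,\infty)$, and such that $\chi\chi'=\zeta^2$ with $\zeta$ smooth. A subscript $t$ on a function of one variable indicates evaluation at $F_0\cdot X/t$. Let $\theta:\R\to[0,1]$ be smooth, with $\theta(0)=0$ and $\theta=1$ outside $[-1,1]$. For real $g\in C_c^\infty(O)$ and $0<\delta\leq1$, set
\[
z_t=\chi_tG^*\psi_t,\qquad a=g^2\,\theta(\kappa/\delta),\qquad I_\delta(t)=\la z_t,a(D)z_t\ra .
\]
Note that $\|\nabla a\|_\infty\leq C/\delta$. All constants below are independent of $\delta$.

The support of $\chi_t$ is at distance at least $\gamma t/|F_0|$ from $\ell_\sigma$. Let $\vartheta\in C^\infty(\R^2)$ vanish near $0$ and be equal to $1$ for $|q|\geq\gamma/(2|F_0|)$. Put $V_t=t^{-1}\sum_y(\vartheta w_y)(X/t)T_y$. From \eqref{eq_ass} and Taylor's formula we get
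\[
\partial_tz_t=-i(H_0+V_t)z_t+t^{-1}\chi'_t\big(F_0\cdot\nabla h(D)-F_0\cdot X/t\big)G^*\psi_t+O(t^{-1-\eps}).
\]
Here $H_0$ commutes with $a(D)$, and $V_t-V_t^*=O(t^{-2})$. Since $\nabla(\vartheta w_y)\in H^2(\R^2)$, the bound \eqref{eq_comm} gives $[V_t,a(D)]=O(\delta^{-1}t^{-2})$.

Introduce the smooth function $\xi(s)=(3\gamma-s)^{1/2}\zeta(s)$. Using \eqref{eq_comm} to reorder the factors, we find
\begin{align*}
I_\delta'(t)={}&\frac2t\big\la\zeta_tG^*\psi_t,\,\big(a\,(F_0\cdot\nabla h-3\gamma)\big)(D)\,\zeta_tG^*\psi_t\big\ra\\
&+\frac2t\big\la\xi_tG^*\psi_t,\,a(D)\,\xi_tG^*\psi_t\big\ra+O(\delta^{-1}t^{-2}+t^{-1-\eps}).
\end{align*}
The second term is nonnegative. To treat the first, take a real smooth function $f$ supported in $\Delta'$ and equal to $1$ on $\Delta$. We have $H_0\zeta_tG^*-\zeta_tG^*H=O(1/t)$. By Duhamel's formula and the Fourier representation of $f$, the same bound holds with $f(H_0)$ and $f(H)$ in place of $H_0$ and $H$. Hence
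\[
\zeta_tG^*\psi_t=f(H_0)\zeta_tG^*\psi_t+O(1/t).
\]
By \eqref{eq_F0}, the first term is therefore at least $-Ct^{-2}$. Integration yields
\begin{equation}\label{eq_mono}
I_\delta(t)\geq I_\delta(t_0)-\frac C{\delta t_0}-Ct_0^{-\eps},\qquad t\geq t_0\geq1 .
\end{equation}

\emph{Step 2: averaging.} Let $\phi\in C_c^\infty(\R^2\setminus\ell_\sigma)$ be the product of $\chi(F_0\cdot q)$ and a cutoff equal to $1$ on a large ball. By \eqref{eq_max}, $z_t=\phi(X/t)G^*\psi_t+o(1)$. Over $O$, the measure $\Tr(\pi_j\mu)$ is concentrated on the set where $q=v_j(k)$ and $\lambda_j(k)\in\Delta$. On this set $F_0\cdot q\geq3\gamma$ by \eqref{eq_F0}, so $\phi=1$ there. It follows from \eqref{eq_local} that
\begin{equation}\label{eq_means}
\mm\big(\|g(D)z_t\|^2\big)=\int g^2d\nu,\qquad \mm(I_\delta)=\int a\,d\nu\leq\int_{O\setminus\mathcal C}g^2d\nu .
\end{equation}

The one-dimensional Sobolev inequality in the variable $\kappa$ gives
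\[
\int_{|\kappa|\leq\delta}|c|^2dk\leq C\delta\|c\|\|c\|_1
\]
for $c\in H^1$ supported in $\supp g$. With $c_{j,t}$ defined by \eqref{eq_piece}, we deduce that
\[
I_\delta(t_0)\geq\|g(D)z_{t_0}\|^2-C\delta\sum_j\|c_{j,t_0}\|_1-o(1)
\]
as $t_0\to\infty$, uniformly in $\delta$. Fix $L\geq1$ and take $\delta=L/t_0$, with $t_0\geq L$. Applying $\mm$ to \eqref{eq_mono} in the variable $t$ and using \eqref{eq_means}, we obtain
\[
\int_{O\setminus\mathcal C}g^2d\nu\geq\|g(D)z_{t_0}\|^2-CL\sum_j\frac{\|c_{j,t_0}\|_1}{t_0}-\frac CL-o(1).
\]
Now apply $\mm$ in the variable $t_0$. By \eqref{eq_small} and \eqref{eq_means}, the result is $\int_{\mathcal C}g^2d\nu\leq C/L$. Since $L$ and $g$ are arbitrary, $\nu(\mathcal C)=0$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

\subsection{Asymptotic completeness}

\begin{proof}[Proof of Theorem \ref{thm_main}, parts 2 and 3]
By Proposition \ref{prop_exist}, $\Ran\Omega_+$ is a closed subspace of $\HH_{\rm ac}(H)$ that reduces $H$. Suppose that it is strictly smaller than $\HH_{\rm pp}(H)^\perp$. The union of $\tau$ with the spectra of the matrices $h(k)$, $k\in\mathcal Z$, is closed and countable. We can therefore find an interval $\Delta$ as in Section \ref{sec_prop}, disjoint from this union, and a vector
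\[
0\neq\psi=\one_\Delta(H)\psi\in\HH_{\rm pp}(H)^\perp\ominus\Ran\Omega_+ .
\]

Let $\mu$ and $\nu$ be the associated measures. The localization in $\Delta$ gives $\nu(\mathcal Z)=0$. By Lemma \ref{lem_bands} and Proposition \ref{prop_curve}, $\nu$ is then concentrated on the union of the regular discs.

Consider a band $(\lambda_j,\pi_j)$ on a regular disc $O$. If it is flat, its energy belongs to $\tau$, and $\Tr(\pi_j\mu)$ vanishes over $O$. Otherwise let $\sigma$ be its chart. Take $0\leq g\in C_c^\infty(O)$ and a real function $\phi\in C_c^\infty(\R^2\setminus\ell_\sigma)$ equal to $1$ on $v_j(\supp g)$. The vector in \eqref{eq_piece} is $u_{j,t}=[c_{j,t}]_t$, with $x_0=0$. Since $\psi\perp\Ran\Omega_+$, the estimate \eqref{eq_Enss} gives
\[
|\la\psi_t,G_\sigma u_{j,t}\ra|\leq C\big(\|c_{j,t}\|_1/t+t^{-\eps}\big).
\]
The right-hand side has mean zero by \eqref{eq_small}. By \eqref{eq_local} and Proposition \ref{prop_vel}, the mean of $\la\psi_t,G_\sigma u_{j,t}\ra$ is $\int g\Tr(\pi_jd\mu)$. So $\Tr(\pi_j\mu)$ vanishes over $O$ in this case too.

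It follows that $\nu=0$, and hence $\psi=0$, a contradiction. Thus
\[
\HH_{\rm pp}(H)^\perp=\Ran\Omega_+\subset\HH_{\rm ac}(H),
\]
which also proves part 2. The statement for $\Omega_-$ follows on replacing $H$ by $-H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_3d}]
Apply Theorem \ref{thm_main} to each $H(k_3)$. By dominated convergence the wave operators exist and are the direct integrals of those of the fibres. Their range is therefore $\int^\oplus\HH_{\rm pp}(H(k_3))^\perp dk_3$. The orbit of a vector in $\HH_{\rm pp}(H(k_3))$ is relatively compact, and another application of dominated convergence gives the last assertion.
\end{proof}

\subsection{The Aharonov--Bohm phase}

\begin{proof}[Proof of Theorem \ref{thm_AB}]
Fix a band with $v^2\neq0$ on a regular disc, and a compact subset $K$ of this disc. By \eqref{eq_hom},
\[
\pi W(e_1+sv,k)\pi=s^{-1}\Gamma\pi+O(s^{-2})\qquad\text{as }|s|\to\infty,
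\]
uniformly on $K$. Hence the unitary limits
\[
C_\pm=\lim_{s\to\pm\infty}|s|^{i\Gamma}M(s,0)
\]
exist uniformly on $K$, and $\Sigma=C_+C_-^{-1}$.

Let $c_0=\pi c_0$ be smooth and supported in $K$. Take $x_0=\rho e_1$, $\sigma=\sgn\rho$ and $c(t)=M(t/\rho,0)c_0$. By \eqref{eq_hom}, $c$ solves the equation of Lemma \ref{lem_Cook} for both signs of $\rho$. The gradient in $k$ of the generator of $M$ is $O(\la s\ra^{-1})$, so
\[
\|c(t)\|_1\leq C\log(2+|t/\rho|).
\]
Since $v^2\neq0$, the point $z/r$ stays for all $t\in\R$ in a compact subset of $\R^2\setminus\ell_\sigma$ that does not depend on $|\rho|$. The lemma shows that the limits $\Psi(\pm\infty)$ exist and that
\begin{equation}\label{eq_diff}
\|\Psi(+\infty)-\Psi(-\infty)\|\leq C|\rho|^{-\eps}.
\end{equation}

We now identify these limits. Let $f_\pm$ have Fourier transform $C_\pm c_0$. As $t/\rho\to\pm\infty$, we have $[c(t)]_t=\UU(t)Z_\rho f_\pm+o(1)$. By \eqref{eq_loc}, this vector is asymptotically located in the upper half-plane if $tv^2>0$, and in the lower half-plane otherwise. On it, $G_+$ thus acts asymptotically as $U$ in the first case and as $1$ in the second. Also $J_\pm=1$ on $\HH_1$. The pair $(\Psi(+\infty),\Psi(-\infty))$ is therefore equal to
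\[
\begin{array}{ll}
(\Omega_+UZ_\rho f_+,\ \Omega_-Z_\rho f_-)&\text{if }\rho>0\text{ and }v^2>0,\\[2pt]
(\Omega_+Z_\rho f_+,\ \Omega_-UZ_\rho f_-)&\text{if }\rho>0\text{ and }v^2<0,\\[2pt]
(\Omega_+Z_\rho f_-,\ \Omega_-Z_\rho f_+)&\text{if }\rho<0.
\end{array}
\]
Apply $Z_\rho^*\Omega_+^*$ in \eqref{eq_diff}, and recall that $U=e^{-i(\alpha+b\cdot D)}$ commutes with $Z_\rho$. This gives the asserted limit on the vectors $f_-$, $Uf_-$ and $f_+$, respectively. For each sign of $\rho$, these vectors span a dense subspace of $\HH_1$ as the band and $c_0$ vary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_cross}]
The operators $Z_\rho$ and $S_\pm(D)$ act on each energy fibre by multiplication. By Theorem \ref{thm_AB} and a diagonal argument, there is a sequence $\rho_l\to\infty$ such that, for almost every $E$,
\[
Z_{\pm\rho_l}^*S(E)Z_{\pm\rho_l}f\to S_\pm f
\]
for all square integrable sections $f$ supported in $\mathbb F_E$. Since $v^2\neq0$, the variable $k_1$ is a local coordinate on $\mathbb F_E$. An integration by parts then shows that $Z_\rho f\to0$ weakly as $|\rho|\to\infty$. The functions $S_\pm$ are continuous. Choosing $f$ concentrated near a point $k$, along an eigenvector of $S_\pm(k)$, therefore produces singular Weyl sequences. This proves the first assertion.

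Next, $Z_\rho^*mZ_\rho$ does not depend on the sign of $\rho$, and $KZ_\rho f\to0$. With $B=S(E)-m-K$, we get
\[
\|(S_+-S_-)f\|=\lim_l\big\|Z_{\rho_l}^*BZ_{\rho_l}f-Z_{-\rho_l}^*BZ_{-\rho_l}f\big\|\leq2\|B\|\|f\|,
\]
which is \eqref{eq_ess}.

In case (i) we have $S_-=1$ and $S_+=e^{-i\sgn(v^2)(\alpha+\beta k_1)}$. The latter is not identically $1$ on any arc of $\mathbb F_E$.

In case (ii), set $\varsigma=v^1/v^2$. Rescaling $s$ in \eqref{eq_Theta} gives
\[
\Theta(k)=\frac1{|v^2|}\sum_ye^{-ik\cdot y}\Tr\big(\pi A_y(\varsigma)\big),\qquad
A_y(\varsigma)=\lim_{L\to\infty}\int_{-L}^Lw_y(1+s\varsigma,s)\,ds .
\]
Near almost every point $k^0\in O$ we have $\partial_2\varsigma\neq0$, so $(k_1,\varsigma)$ are local coordinates there. The functions $\lambda$, $\pi$ and $v$ are algebraic in the variables $\tan\frac12(k_i-k_i^0)$. Along a level curve of $\varsigma$ the matrices $A_y(\varsigma)$ are constant. Hence, on such a curve, $\Theta$ is an analytic and algebraic function of $\tan\frac12(k_1-k_1^0)$.

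The function $\beta k_1$ is not algebraic in this variable. The phase \eqref{eq_phase} is therefore analytic and nonconstant on each level curve, and it belongs to $2\pi\Z$ only at countably many points of the curve. By Fubini's theorem, $S_+\neq S_-$ almost everywhere in $O$. The coarea formula concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Y. Aharonov, D. Bohm, \emph{Significance of electromagnetic potentials in the quantum theory}, Phys. Rev. 115 (1959), 485--491.

\bibitem{AIM} K. Ando, H. Isozaki, H. Morioka, \emph{Spectral properties of Schr\"odinger operators on perturbed lattices}, Ann. Henri Poincar\'e 17 (2016), 2103--2171.

\bibitem{BST} R. Bausch, R. Schmitz, \L. A. Turski, \emph{Scattering of electrons on screw dislocations}, Phys. Rev. B 59 (1999), 13491.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

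\bibitem{BS} A. Boutet de Monvel, J. Sahbani, \emph{On the spectral properties of discrete Schr\"odinger operators: the multi-dimensional case}, Rev. Math. Phys. 11 (1999), 1061--1078.

\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{Dol} J. D. Dollard, \emph{Asymptotic convergence and the Coulomb interaction}, J. Math. Phys. 5 (1964), 729--738.

\bibitem{EOS} V. Ehrlacher, C. Ortner, A. V. Shapeev, \emph{Analysis of boundary conditions for crystal defect atomistic simulations}, Arch. Ration. Mech. Anal. 222 (2016), 1217--1268.

\bibitem{Enss} V. Enss, \emph{Asymptotic observables on scattering states}, Comm. Math. Phys. 89 (1983), 245--268.

\bibitem{GN} C. G\'erard, F. Nier, \emph{The Mourre theory for analytically fibered operators}, J. Funct. Anal. 152 (1998), 202--219.

\bibitem{GMMP} P. G\'erard, P. A. Markowich, N. J. Mauser, F. Poupaud, \emph{Homogenization limits and Wigner transforms}, Comm. Pure Appl. Math. 50 (1997), 323--379.

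\bibitem{Kaw} K. Kawamura, \emph{A new theory on scattering of electrons due to spiral dislocations}, Z. Phys. B 29 (1978), 101--106.

\bibitem{Kub} Y. Kubota, \emph{The bulk-dislocation correspondence for weak topological insulators on screw-dislocated lattices}, arXiv:2103.13277.

\bibitem{KP} K. Kurdyka, L. Paunescu, \emph{Hyperbolic polynomials and multiparameter real-analytic perturbation theory}, Duke Math. J. 141 (2008), 123--149.

\bibitem{LCNTV} C. Larronde, I. Castro, A. S. Nunez, R. E. Troncoso, N. Vidal-Silva, \emph{Scattering theory of spin waves by lattice dislocation defects}, arXiv:2602.09546.

\bibitem{MS} Pl. Muthuramalingam, K. B. Sinha, \emph{Asymptotic completeness in long range scattering. II}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 57--87.

\bibitem{Nak} S. Nakamura, \emph{Modified wave operators for discrete Schr\"odinger operators with long-range perturbations}, arXiv:1403.2795.

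\bibitem{NG} F. Nier, C. G\'erard, \emph{Mourre theory for analytically fibered operators revisited}, arXiv:2310.01094.

\bibitem{PR} D. Parra, S. Richard, \emph{Spectral and scattering theory for Schr\"odinger operators on perturbed topological crystals}, arXiv:1607.03573.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\bibitem{RY} Ph. Roux, D. Yafaev, \emph{On the mathematical theory of the Aharonov--Bohm effect}, J. Phys. A 35 (2002), 7481--7492.

\bibitem{Rui} S. N. M. Ruijsenaars, \emph{The Aharonov--Bohm effect and scattering theory}, Ann. Physics 146 (1983), 1--34.

\bibitem{Ser} E. M. Serebryanyi, \emph{Topological interaction of phonons with dislocations and disclinations. II. The scattering problem}, Teoret. Mat. Fiz. 86 (1991), 81--97.

\bibitem{Tad} Y. Tadano, \emph{Construction of Isozaki--Kitada modifiers for discrete Schr\"odinger operators on general lattices}, arXiv:2012.00412.

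\bibitem{TE} B. Thaller, V. Enss, \emph{Asymptotic observables and Coulomb scattering for the Dirac equation}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 147--171.

\bibitem{Yaf} D. R. Yafaev, \emph{Scattering by magnetic fields}, arXiv:math/0501544.

\end{thebibliography}

\end{document}
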